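\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\D{\mathbb{D}}
\def\Y{\mathbb{Y}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Sc{\mathcal{S}}
\def\Uc{\mathcal{U}}
\def\Cc{\mathcal{C}}
\def\Tc{\mathcal{T}}
\def\Om{\Omega}
\def\om{\omega}
\def\w{\mathsf{w}}
\def\xb{\mathbf{x}}
\def\ox{\otimes}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent\textsl{#1}}

\title{A pseudo-Markov property for controlled diffusions\\ with Borel coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

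\begin{abstract}
Claisse, Talay and Tan proved a pseudo-Markov property for controlled stochastic differential equations whose solutions are unique. In this note we remove uniqueness, and all regularity of the coefficients, by selecting one solution for each initial condition and each open-loop control. For arbitrary Borel coefficients and any distribution of solvable data, we construct a measurable pseudo-Markov family of weak solutions on an invariant set of full measure. If the coefficients have linear growth and solutions always exist, the family can be defined for all data. This last statement uses the continuum hypothesis, except when the solution sets are closed. For strong solutions we obtain, with no assumption, a selection for all solvable data which is allowed to remember the past of the Brownian motion.
\end{abstract}

\section{Introduction}

Dynamic programming for diffusions with open-loop controls relies on a conditioning formula. Given the past up to a stopping time $\tau$, the state should behave like the solution restarted from its current path with the shifted control:
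\[
\E\big[\Phi(X^{t,\xb,\nu})\,\big|\,\Fc_\tau\big]
=J\big(\tau,[X^{t,\xb,\nu}]_\tau,\nu^{\tau,B}\big),
\qquad J(t,\xb,\nu):=\E\big[\Phi(X^{t,\xb,\nu})\big].
\]
This pseudo-Markov property appears in Fleming and Souganidis~\cite{FS}. Claisse, Talay and Tan~\cite[Thm.~2.2]{CTT} proved it in full for path-dependent Lipschitz coefficients, and observed that uniqueness in law can replace the Lipschitz condition. Its extensions to McKean--Vlasov dynamics~\cite{PW} and to branching diffusions~\cite{Claisse,Ocello} also concern well-posed equations.

Without uniqueness, $J$ depends on a choice of solutions, and a careless choice violates the formula. The question is then whether the mere existence of solutions allows a good choice.

The classical tool for such questions is Krylov's selection~\cite{Krylov73}, \cite[Ch.~12]{SV}, which maximizes a sequence of continuous functionals over compact sets of solutions; see~\cite{CK} for an abstract version. In control theory it produces optimal Markov rules~\cite{EKNJ,Criens}. There the control is selected together with the state, whereas we need a solution for each prescribed control. For uncontrolled L\'evy-type operators, K\"uhn~\cite{Kuhn} derives from the Ethier--Kurtz form of Krylov's criterion a Markov selection theorem whose statement allows discontinuous symbols. It covers neither controls nor path dependence.

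For Borel coefficients the solution sets need not be closed, and Krylov's maxima need not exist. We overcome this in three ways.

First, we penalize paths which lie outside large compact sets on which the integrated coefficients are continuous. This gives the pseudo-Markov property on an invariant set containing almost all data, with no assumption on the coefficients (Theorem~\ref{thm:ae}). The form of this statement resembles Orkin's theorem~\cite{Orkin} on stationary policies in discrete time.

Second, we repair a limit of solutions by restarting it when it ceases to solve the equation. Under linear growth, this lets us continue Krylov's procedure through all countable ordinals. With the continuum hypothesis it reaches all data, so that existence of solutions is then necessary and sufficient for a pseudo-Markov family to exist (Theorem~\ref{thm:all}).

Third, for strong solutions, we use the fact that a Brownian motion leaves any given path at once. This gives a selection for all solvable data, with no growth condition and no additional axiom, in which $J$ also depends on the Brownian past (Theorem~\ref{thm:strong}).

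Section~\ref{sec:results} contains the statements and discusses what they leave open. Section~\ref{sec:lemmas} collects technical lemmas. We treat weak solutions in Section~\ref{sec:weak} and strong solutions in Section~\ref{sec:strong}.

\vspace{2mm}
\noindent{\bf Notations.}
Let $\Om:=C(\R^+,\R^d)$, with canonical process $B$, canonical filtration $\F$, Wiener measure $\P$ and augmented filtration $\F^\P=(\Fc^\P_s)$. The canonical process on $\Om^2$ is $(B,X)$. For $\w,\om\in\Om$ we write
\[
[\om]_t:=\om(t\wedge\cdot),\qquad \w\ox_t\om:=[\w]_t+\om-[\om]_t .
\]
Path spaces carry the locally uniform topology, spaces of measures carry the weak topology, and $\|\cdot\|$ is the Frobenius norm. We work in the usual set theory ZFC. The continuum hypothesis is used only in Theorem~\ref{thm:all}(ii).

\section{A pseudo-Markov property without uniqueness}\label{sec:results}

\subsection{Controlled equations and their solutions}

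Let $U$ be a Polish space, and let $b$ and $\sigma$ be Borel maps from $\R^+\times\Om\times U$ to $\R^d$ and $\R^{d\times d}$ such that $(b,\sigma)(s,\xb,u)=(b,\sigma)(s,[\xb]_s,u)$. This is our only standing assumption. Some statements require linear growth:
\begin{equation}\label{eq:growth}
|b(s,\xb,u)|+\|\sigma(s,\xb,u)\|\le C\Big(1+\sup_{r\le s}|\xb(r)|\Big)
\quad\text{for all }(s,\xb,u).
\end{equation}
The set $\Uc$ of controls consists of the $U$-valued $\F$-predictable processes. The shifted control is $\nu^{t,\w}(\om):=\nu(\w\ox_t\om)$.

A \emph{datum} is a triple $z=(t,\xb,\nu)\in\R^+\times\Om\times\Uc$ with $\xb=[\xb]_t$. A \emph{solution} with datum $z$ is a pair $(B,X)$ of continuous adapted processes, on a probability space with a filtration $(\Gc_s)$ satisfying the usual conditions, such that $B$ is a $(\Gc_s)$-Brownian motion and
\begin{equation}\label{eq:sde}
X_\theta=\xb(\theta)+\int_t^{t\vee\theta}b(s,X,\nu_s(B))\,ds
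+\int_t^{t\vee\theta}\sigma(s,X,\nu_s(B))\,dB_s,\qquad\theta\ge0 .
\end{equation}
It is part of the definition that $|b|+\|\sigma\|^2$ is a.s.\ locally integrable on $[t,\infty)$ along the solution. We denote by $\Sc(z)$ the set of laws of such pairs. A solution is \emph{strong} if it is defined on $(\Om,\F^\P,\P)$ with the canonical $B$.

The set $\Sc(z)$ depends only on the $e^{-s}ds\ox\P$-equivalence class of $\nu$. We equip these classes with convergence in measure, so that the data form a Polish space $\D$. In the same way $\Y:=L^0(\R^+,e^{-s}ds;U)\times\Om$ is Polish. Given a solution and a finite stopping time $\tau\ge t$, we set
\[
Y:=(\nu(B),X)\in\Y,\qquad Z_\tau:=\big(\tau,[X]_\tau,\nu^{\tau,B}\big)\in\D .
\]
These are random variables, because $\om\mapsto\nu(\om)$ and $(r,\w)\mapsto\nu^{r,\w}$ are Borel by Fubini's theorem. For $P\in\Sc(z)$, we denote by $\lambda(z,P)$ the law of $Y$ under $P$.

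\subsection{Main results}

\begin{definition}
A \emph{pseudo-Markov family} on $\D_0\subset\D$ is a family $P^z\in\Sc(z)$, $z\in\D_0$, with the following property. Take any $z=(t,\xb,\nu)\in\D_0$, any solution with datum $z$ and law $P^z$, and any finite stopping time $\tau\ge t$ of its filtration. Then $Z_\tau\in\D_0$ a.s., and for every bounded Borel $\Phi:\Y\to\R$,
\begin{equation}\label{eq:pm}
\E\big[\Phi(Y)\,\big|\,\Gc_\tau\big]=J\big(\tau,[X]_\tau,\nu^{\tau,B}\big)\quad\text{a.s.},
\qquad\text{where } J(z):=\int\Phi\,d\lambda(z,P^z).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:ae}
Let $\rho$ be a Borel probability measure on $\D$ such that $\Sc(z)\neq\emptyset$ for $\rho$-a.a.\ $z$. Then there is a pseudo-Markov family on an analytic set $\D_0$ with $\rho(\D_0)=1$. Its functions $J$ are universally measurable.
\end{theorem}

For instance, $\D_0$ can be made to contain any given countable set of solvable data. The next result removes the exceptional set.

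\begin{theorem}\label{thm:all}
Assume \eqref{eq:growth}, and that $\Sc(z)\ne\emptyset$ for all $z\in\D$.

\noindent{\rm(i)} If every $\Sc(z)$ is closed, there is a pseudo-Markov family on $\D$ for which $z\mapsto P^z$ and the functions $J$ are Borel.

\noindent{\rm(ii)} Under the continuum hypothesis, and with no further condition on $b$ and $\sigma$, there is a pseudo-Markov family on $\D$ whose functions $J$ are universally measurable.
\end{theorem}

\begin{corollary}\label{cor}
The conclusion of Theorem~\ref{thm:all}{\rm(i)} holds in each of the following cases.

\noindent{\rm(a)} Condition \eqref{eq:growth} holds, and $\xb\mapsto(b,\sigma)(s,\xb,u)$ is continuous for each $(s,u)$.

\noindent{\rm(b)} $(b,\sigma)(s,\xb,u)=(b_0,\sigma_0)(s,\xb(s),u)$, where $b_0,\sigma_0$ are bounded, Borel, and continuous in $u$, and $\xi\cdot\sigma_0\xi\ge\delta|\xi|^2$ for some $\delta>0$ and all $\xi\in\R^d$.
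\end{corollary}

We turn to strong solutions. Fix $\nu\in\Uc$. A \emph{history} is a triple $h=(t,\w,\xb)$ with $\w=[\w]_t$ and $\xb=[\xb]_t$. Its datum is $(t,\xb,\nu^{t,\w})$, and we call $h$ \emph{solvable} if there is a strong solution with this datum.

\begin{theorem}\label{thm:strong}
For every $\nu\in\Uc$, one can assign to each solvable history $h=(t,\w,\xb)$ a Borel strong solution $X^h:\Om\to\Om$ with the datum of $h$, in such a way that the following holds. For each such $h$, for $\P$-a.a.\ $\om$ and for all $r\ge t$, the history
\[
h_r(\om):=\big(r,[\w\ox_t\om]_r,[X^h(\om)]_r\big)
\]
is solvable and
\begin{equation}\label{eq:flow}
X^h(\om\ox_r\cdot)=X^{h_r(\om)} .
\end{equation}
Consequently, for bounded Borel $\Phi:\Om\to\R$, $J(h):=\E^\P[\Phi(X^h)]$, and every finite $\F^\P$-stopping time $\tau\ge t$,
\begin{equation}\label{eq:pmstrong}
\E^\P\big[\Phi(X^h)\,\big|\,\Fc^\P_\tau\big](\om)=J\big(h_{\tau(\om)}(\om)\big),\qquad\P(d\om)\text{-a.s.}
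\end{equation}
\end{theorem}

\begin{remark}
{\rm(i)} Under the Lipschitz condition of~\cite{CTT}, each $\Sc(z)$ consists of the law of the strong solution. Theorem~\ref{thm:all}{\rm(i)} then gives back \cite[Thm.~2.2]{CTT}. It also shows that $J$ is jointly Borel, a point left open in \cite[Rem.~2.3(iv)]{CTT}.

\noindent{\rm(ii)} When $J$ is Borel, $V(t,\xb):=\sup_\nu J(t,\xb,\nu)$ is upper semianalytic, hence universally measurable. Taking expectations in \eqref{eq:pm} gives $J(t,\xb,\nu)\le\E[V(\tau,[X]_\tau)]$. This is the half of the dynamic programming principle derived in \cite[Prop.~2.4]{CTT}.
\end{remark}

\subsection{Discussion of the hypotheses}

\paragraph{Uniqueness and closedness.}
Uniqueness in law may fail in both cases of Corollary~\ref{cor}: by Peano's example in~(a), and by Nadirashvili's example~\cite{Nad} in~(b). Closedness may fail as well for general coefficients. Take $d=1$, $\sigma=0$ and $b(s,\xb,u)=\one_{\{\xb(s)\notin\mathbb Q\}}$. Motion at unit speed is a solution from every datum. Solutions from $0$ may also pause at rational levels, and so they approximate $s\mapsto s/2$, which is not a solution.

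Theorem~\ref{thm:all}(i) is an adaptation of Krylov's method to the state space $\D$. The new arguments are those for Theorems~\ref{thm:ae}, \ref{thm:all}(ii) and~\ref{thm:strong}.

\paragraph{What remains open.}
The continuum hypothesis has been used before to handle many singular measures at once, for instance in~\cite{Nutz}. Since it is consistent relative to ZFC, the conclusion of Theorem~\ref{thm:all}(ii) cannot be refuted in ZFC, if ZFC is consistent. We do not know whether it can be proved in ZFC, nor whether \eqref{eq:growth} can be dropped from it.

In Theorem~\ref{thm:strong}, $J$ depends on $\nu$ and $\w$, and not only on $\nu^{t,\w}$, and we do not claim that it is measurable in $h$. Finally, a selected solution may depend on the whole control process. Two controls which agree up to $\tau$ need not give the same solution up to $\tau$, so we make no claim about the other half of the dynamic programming principle.

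\section{Technical lemmas}\label{sec:lemmas}

We use the following facts from \cite[Thms.~18.1, 18.18 and 21.10]{Kechris}. Let $A$ be a Borel subset of a product of two Polish spaces. Its projection on the first factor is analytic, hence universally measurable, and $A$ has a universally measurable selector on this projection. Given a finite measure, the selector therefore agrees a.e.\ on the projection with a Borel map. If the sections of $A$ are compact, then the projection is Borel and there is a Borel selector.

For $y=(u,\xb)\in\Y$, put $\kappa(s,y):=(b,\sigma,\|\sigma\|^2)(s,\xb,u_s)$. Let $\Y^t$ be the set of $y$ for which $\kappa(\cdot,y)$ is locally integrable on $[t,\infty)$. Define the continuous path
\[
\Lambda^t(y):=\int_t^{t\vee\cdot}\kappa(s,y)\,ds\quad\text{for }y\in\Y^t,
\]
and let $\Lambda^t(y)$ be an isolated point $\dagger$ for $y\notin\Y^t$. Given $t$ and continuous paths $B$, $X$ and $L=(A,\Gamma,\Delta)$, set $M:=X-[X]_t-A$ and
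\[
N_\theta(B,X,L):=\big(B_\theta,\ B_\theta B_\theta^*-\theta I,\ M_\theta,\ M_\theta B_\theta^*-\Gamma_\theta,\ |M_\theta|^2-\Delta_\theta\big).
\]
For a datum $z$, write $N^z:=N(B,X,\Lambda^t(Y))$. Let $N^{z,k}$ be $N^z$ stopped when its norm reaches $k$.

\begin{lemma}\label{lem:graph}
A continuous adapted pair $(B,X)$ is a solution with datum $z$ if and only if
\begin{equation}\label{eq:init}
B_0=0,\qquad[X]_t=\xb,\qquad Y\in\Y^t\qquad\text{a.s.},
\end{equation}
and $N^z$ is a local martingale. The set $\{(z,P):P\in\Sc(z)\}$ is Borel, and $\lambda$ is a Borel map on it.
\end{lemma}

\begin{proof}
Necessity follows from It\^o's formula. Conversely, $B$ is a Brownian motion by L\'evy's theorem, and the last two components of $N^z$ identify $\langle M,B\rangle$ and $\operatorname{tr}\langle M\rangle$. They give $\operatorname{tr}\langle M-\int_t^{t\vee\cdot}\sigma\,dB\rangle=0$, which is \eqref{eq:sde}.

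Hence $P\in\Sc(z)$ if and only if \eqref{eq:init} holds and
\begin{equation}\label{eq:mart}
\E^P\big[\one_G\,(N^{z,k}_{s'}-N^{z,k}_s)\big]=0
\end{equation}
for all integers $k\ge1$, all rationals $0\le s<s'$, and all $G$ in a countable algebra generating $\sigma([B]_s,[X]_s)$.

It remains to check joint measurability. Let $(\nu^n)$ be dense in $\Uc$, and let $n_j(\nu)$ be the first index such that $\nu^{n_j(\nu)}$ is within $2^{-j}$ of $\nu$, for the integral of a bounded complete metric of $U$. Take the limit of $\nu^{n_j(\nu)}_s(\om)$ where it exists, and a fixed point of $U$ elsewhere. This is a predictable representative of $\nu$ which is Borel in $(\nu,s,\om)$. The same construction works in $L^0(\R^+;U)$. By Fubini's theorem, $(t,y)\mapsto\Lambda^t(y)$ is Borel, and $Y$ and $N^{z,k}_s$ are jointly Borel in $z$ and the path. The countably many conditions above are therefore Borel in $(z,P)$, and so is $\lambda$.
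\end{proof}

The next two lemmas adapt the conditioning and concatenation arguments of \cite[Sec.~6.1]{SV}; see also \cite[Sec.~5]{CTT} and~\cite{EKT}.

\begin{lemma}\label{lem:cond}
Let $(B,X)$ be a solution with datum $z$, let $\tau\ge t$ be a finite stopping time, and let $\Pi_\om$ be a regular conditional law of $(B,X)$ given $\Gc_\tau$. Let $P_\om$ be the law of $(W\ox_{\tau(\om)}B',X')$, where $(B',X')$ has law $\Pi_\om$ and $W$ is an independent Brownian motion. Then $P_\om\in\Sc(Z_\tau(\om))$ a.s., and $\lambda(Z_\tau(\om),P_\om)$ is a conditional law of $Y$ given $\Gc_\tau$.
\end{lemma}

\begin{proof}
The kernel $\Pi$ exists because $\Om^2$ is Polish. Write $r=\tau(\om)$ and $\w=B(\om)$. For a.a.\ $\om$, the measure $\Pi_\om$ satisfies \eqref{eq:init} and is carried by the paths which agree with $(B,X)(\om)$ on $[0,r]$.

If $G'\in\Gc_\tau$, then $G'\cap\{\tau\le s\}\in\Gc_s$. Hence, for a.a.\ $\om$, the measure $\Pi_\om$ satisfies all the conditions \eqref{eq:mart} with $s\ge r$. By continuity, $N^z$ is a $\Pi_\om$-local martingale on $[r,\infty)$. As in Lemma~\ref{lem:graph}, $B'$ has Brownian increments after $r$ and the equation holds from time $r$ on. Both claims follow, since $\nu(B')=\nu^{r,\w}(W\ox_rB')$.
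\end{proof}

\begin{lemma}\label{lem:paste}
Let $(B,X)$ be a continuous adapted pair satisfying \eqref{eq:init}. Let $\tau$ be a stopping time with values in $[t,\infty]$ such that $N^z_{\cdot\wedge\tau}$ is a local martingale. Let $R$ be a Borel kernel from $\D$ to $\Om^2$ such that $R(Z_\tau)\in\Sc(Z_\tau)$ a.s.\ on $\{\tau<\infty\}$. Then there is $P\in\Sc(z)$ with
\[
\lambda(z,P)=\E\big[\one_{\{\tau=\infty\}}\,\delta_Y+\one_{\{\tau<\infty\}}\,\lambda(Z_\tau,R(Z_\tau))\big].
\]
\end{lemma}

\begin{proof}
Enlarge the space so that, given the original sample point and on $\{\tau<\infty\}$, a pair $(B',X')$ has law $R(Z_\tau)$. Let $(\tilde B,\tilde X)$ be $(B\ox_\tau B',X')$ on $\{\tau<\infty\}$ and $(B,X)$ elsewhere, and let $P$ be its law. The new pair agrees with $(B,X)$ up to $\tau$, and $\nu(\tilde B)=\nu^{\tau,B}(B')$ on $\{\tau<\infty\}$. This gives \eqref{eq:init} and the formula for $\lambda$.

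To check \eqref{eq:mart}, let $n$ be $N^{z,k}$ evaluated along $(\tilde B,\tilde X)$, and write
\[
n_{s'}-n_s=(n_{s'\wedge\tau}-n_{s\wedge\tau})+\one_{\{\tau<\infty\}}(n_{s'\vee\tau}-n_{s\vee\tau}).
\]
The first term is a martingale increment of the original pair. It vanishes unless $\tau>s$, and in that case $\one_G(\tilde B,\tilde X)=\one_G(B,X)$. So it contributes zero. Given the original sample point, the new pair solves the equation after $\tau$. By It\^o's formula, $n$ is then a bounded martingale on $[\tau,\infty)$, and the second term contributes zero as well.
\end{proof}

We also need to take limits. Fix $z$, and consider processes
\[
X^j=\xb+\int_t^{t\vee\cdot}\mathfrak b^j_s\,ds+\int_t^{t\vee\cdot}\mathfrak s^j_s\,dB^j_s,
\qquad
L^j=\int_t^{t\vee\cdot}\big(\mathfrak b^j_s,\mathfrak s^j_s,\|\mathfrak s^j_s\|^2\big)\,ds,
\]
where each $B^j$ is a Brownian motion on some filtered space. Put $Y^j:=(\nu(B^j),X^j)$. The last assertion below is a form of the stable convergence used by Jacod and M\'emin~\cite{JM}.

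\begin{lemma}\label{lem:limit}
{\rm(i)} If $|\mathfrak b^j_s|+\|\mathfrak s^j_s\|\le C(1+\sup_{r\le s}|X^j_r|)$ for all $j$, then the laws of $(B^j,Y^j,L^j)$ are tight.

\noindent{\rm(ii)} Suppose that $(B^j,Y^j,L^j)$ converges in law to $(B,Y,L)$. Then $Y=(\nu(B),X)$ with $[X]_t=\xb$, and $N(B,X,L)$ is a local martingale for the usual augmentation of the filtration of $(B,X,L)$. In particular, $(B,X)$ is a solution if $L=\Lambda^t(Y)$ a.s.

\noindent{\rm(iii)} In the situation of {\rm(ii)}, let $H$ be a Borel map from $\Y$ to a Polish space. Suppose that for each $\eps>0$ there is a compact set $K$ such that $H|_K$ is continuous and each $Y^j$ lies in $K$ with probability at least $1-\eps$. Then $(B^j,Y^j,L^j,H(Y^j))$ converges in law to $(B,Y,L,H(Y))$. Such sets $K$ exist if $H(u,\cdot)$ is continuous for every $u$.
\end{lemma}

\begin{proof}
(i) The Burkholder--Davis--Gundy and Gronwall inequalities bound all moments of $\sup_{s\le T}|X^j_s|$ uniformly in $j$. Kolmogorov's criterion then applies to $X^j$ and $L^j$. The law of $(B^j,\nu(B^j))$ does not depend on $j$.

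(ii) The last observation shows that the first component of $Y$ is $\nu(B)$. The map $N$ is continuous. For all but countably many levels $k>0$, the operation of stopping when the norm reaches $k$ is a.s.\ continuous at $N(B,X,L)$. The stopped processes are bounded martingales for each $j$. Their martingale identities, tested against bounded continuous functions of $([B]_s,[X]_s,[L]_s)$, pass to the limit. The last claim follows from Lemma~\ref{lem:graph}.

(iii) Since $K$ is closed, $Y$ also lies in $K$ with probability at least $1-\eps$. For bounded continuous $\varphi$, extend $\varphi(\om,y,l,H(y))$ from the closed set $\{y\in K\}$ to a continuous function with the same bound. Then let $j\to\infty$ and $\eps\to0$.

For the last assertion, choose a compact $K_2\subset\Om$ which contains each $X^j$ with probability at least $1-\eps/2$. The map $u\mapsto H(u,\cdot)|_{K_2}$ is Borel with values in a Polish space of continuous functions. By Lusin's theorem, it is continuous on a compact set $K_1$ which contains $\nu(B)$ with probability at least $1-\eps/2$. Take $K=K_1\times K_2$.
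\end{proof}

We note one more consequence of the fixed law of $(B,\nu(B))$. If $P_j\to P$ in $\Sc(z)$, then the laws of $(B,Y)$ are tight, and their only limit point is the law of $(B,Y)$ under $P$. Thus
\begin{equation}\label{eq:cont}
P\mapsto\lambda(z,P)\ \text{ is continuous on }\Sc(z).
\end{equation}

\section{Selection of weak solutions}\label{sec:weak}

Fix continuous functions $g_l:\Y\to[0,1]$, $l\ge0$, with $g_0=1$, whose integrals determine finite Borel measures. One may take the finite products of truncated distances to the points of a countable dense set.

\subsection{Successive maximization}

We first put Krylov's procedure in a form which does not mention compactness. A \emph{list} is a family $(f_\beta)_{\beta<\alpha}$ of Borel functions $\Y\to[-\infty,1]$, where $\alpha\ge1$ is a countable ordinal and $f_\beta$ is bounded for $\beta\ge1$. Put $F_\beta(z,P):=\int f_\beta\,d\lambda(z,P)$. Define recursively, with $\sup\emptyset=-\infty$,
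\[
\Sc_\beta(z):=\{P\in\Sc(z):F_\gamma(z,P)=v_\gamma(z)\text{ for all }\gamma<\beta\},
\qquad
v_\beta(z):=\sup_{P\in\Sc_\beta(z)}F_\beta(z,P).
\]
The set $\D_*:=\{v_0>-\infty\}$ is analytic by Lemma~\ref{lem:graph}. We call the list \emph{admissible} if $\Sc_\alpha(z)\neq\emptyset$ for every $z\in\D_*$.

\begin{lemma}\label{lem:select}
Given an admissible list and a finite measure $\rho$ carried by $\D_*$, there is a Borel kernel $R$ with $R(z)\in\Sc_\alpha(z)$ for $\rho$-a.a.\ $z$.
\end{lemma}

\begin{proof}
We construct by induction Borel sets $D_\beta$ of full measure on which $v_\beta$ is Borel. The countable intersection $D:=\bigcap_{\gamma<\beta}D_\gamma$ has full measure; we take $D=\D$ if $\beta=0$. The graph of $\Sc_\beta$ over $D$ is Borel, so the sets $\{z\in D:v_\beta(z)>a\}$ are analytic. Thus $v_\beta$ is $\rho$-measurable, which provides $D_\beta$. Finally, the graph of $\Sc_\alpha$ over $\bigcap_{\beta<\alpha}D_\beta$ is Borel and almost all its sections are non-empty. Measurable selection gives $R$.
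\end{proof}

\begin{lemma}\label{lem:consistent}
Consider an admissible list, a datum $z\in\D_*$, a solution with law in $\Sc_\alpha(z)$, and a finite stopping time $\tau\ge t$. With the notation of Lemma~\ref{lem:cond}, a.s.\ $Z_\tau\in\D_*$ and $P_\om\in\Sc_\alpha(Z_\tau)$.
\end{lemma}

\begin{proof}
We have $F_\beta(Z_\tau,P_\om)=\E[f_\beta(Y)\,|\,\Gc_\tau]$, and this variable has the finite expectation $v_\beta(z)$. Taking $\beta=0$ shows that $Z_\tau\in\D_*$ a.s. Apply Lemma~\ref{lem:select} to the law of $Z_\tau$, and then Lemma~\ref{lem:paste}. We obtain $P'\in\Sc(z)$ such that
\[
F_\beta(z,P')=\E[v_\beta(Z_\tau)]\qquad\text{for all }\beta<\alpha .
\]
We show by induction that $F_\beta(Z_\tau,P_\om)=v_\beta(Z_\tau)$ a.s. Suppose that this holds for the countably many $\gamma<\beta$. Then $P_\om\in\Sc_\beta(Z_\tau)$ a.s., so that
\[
F_\beta(Z_\tau,P_\om)\le v_\beta(Z_\tau)\quad\text{a.s.}
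\]
Taking expectations in the induction hypothesis gives $F_\gamma(z,P')=v_\gamma(z)$ for $\gamma<\beta$, that is, $P'\in\Sc_\beta(z)$. Therefore
\[
\E[v_\beta(Z_\tau)]=F_\beta(z,P')\le v_\beta(z)=\E[F_\beta(Z_\tau,P_\om)].
\]
The last two displays force the desired equality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ae}}

\step{First step: a penalty.}
The coefficients may fail to be integrable along the initial path, so we keep track of the time from which they are. Let $s_0(y):=\inf\{s:y\in\Y^s\}\in[0,\infty]$ and $\Lambda^\infty:=\dagger$. The map
\[
\Theta(y):=\big(s_0(y),\ \Lambda^{s_0(y)}(y),\ (\Lambda^q(y))_{q\in\mathbb Q\cap\R^+}\big)
\]
is Borel with values in a Polish space. Choose a Borel kernel with $R(z)\in\Sc(z)$ for $\rho$-a.a.\ $z$, and let $\bar\lambda:=\int\lambda(z,R(z))\,\rho(dz)$. By Lusin's theorem, there are compact sets $K_1\subset K_2\subset\cdots$ such that $\Theta|_{K_m}$ is continuous and $\bar\lambda(\Y\setminus K_m)\le2^{-m}$. The function
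\[
c:=\sum_{m\ge1}\one_{\Y\setminus K_m}
\]
is lower semicontinuous and $\bar\lambda$-integrable, and $c\ge m$ outside $K_m$.

\step{Second step: compactness.}
We claim that, for every $z\in\D$ and $a<\infty$, the set
\[
\Sc^a(z):=\{P\in\Sc(z):\E^P[c(Y)]\le a\}
\]
is compact. Under any $P\in\Sc(z)$ we have
\[
s_0(Y)=\inf\Big\{s\le t:\int_s^t|\kappa(r,(\nu(B),\xb))|\,dr<\infty\Big\},
\]
so the law of $s_0(Y)$ does not depend on $P$. Given $\eps>0$, choose a rational $q\in[0,t]$ with $P(q\le s_0(Y)<t)\le\eps/2$, and an integer $m\ge2a/\eps$. Put
\[
K:=\big(K_m\cap\{\Lambda^q\neq\dagger\}\big)\cup\big(K_m\cap\{s_0=t,\ \Lambda^{s_0}\neq\dagger\}\big).
\]
Both pieces are compact. On the first, $\Lambda^t=\Lambda^q_{t\vee\cdot}-\Lambda^q_t$, and on the second, $\Lambda^t=\Lambda^{s_0}$. Hence $K\subset\Y^t$ and $\Lambda^t|_K$ is continuous. Moreover, a point $y\in\Y^t\cap K_m$ outside $K$ satisfies $q\le s_0(y)<t$. Thus $P(Y\in K)\ge1-\eps$ for all $P\in\Sc^a(z)$.

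It follows that the laws of $(B,Y,\Lambda^t(Y))$ under $P\in\Sc^a(z)$ are tight. By Lemma~\ref{lem:limit}(iii), any limit $(B,Y,L)$ satisfies $L=\Lambda^t(Y)$, so it is a solution by Lemma~\ref{lem:limit}(ii). It satisfies $\E[c(Y)]\le a$ by lower semicontinuity. This proves the claim.

\step{Last step.}
Consider the list $(-c,g_0,g_1,\dots)$ and let $\D_0:=\D_*$. Since $c$ is $\bar\lambda$-integrable, $\rho(\D_0)=1$. For $z\in\D_0$, the set $\Sc_1(z)=\bigcap_{a>-v_0(z)}\Sc^a(z)$ is non-empty and compact. By \eqref{eq:cont}, so are all the sets $\Sc_n(z)$, $n\ge1$, and their intersection. The list is therefore admissible.

Choose $P^z$ in this intersection. All its elements have the same law $\lambda(z,P)$, by the choice of $(g_l)$. Lemma~\ref{lem:consistent} then gives $Z_\tau\in\D_0$ and $\lambda(Z_\tau,P_\om)=\lambda(Z_\tau,P^{Z_\tau})$ a.s. By Lemma~\ref{lem:cond}, this is \eqref{eq:pm}. Finally, for any finite measure carried by $\D_0$, Lemma~\ref{lem:select} shows that $J$ agrees a.e.\ with a Borel function. \qed

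\subsection{Proof of Theorem~\ref{thm:all}}

For part~(i), the sets $\Sc(z)$ are compact by Lemma~\ref{lem:limit}(i). The last step above therefore applies to the list $(g_0,g_1,\dots)$, with $\D_*=\D$. If the graph of $\Sc_n$ is Borel, then $\{v_n\ge a\}$ is the projection of a Borel set with compact sections. Hence $v_n$ is Borel, and so is the graph of $\Sc_{n+1}$. The graph of $\bigcap_n\Sc_n$ is thus Borel with compact sections, and we take for $P^z$ a Borel selector.

We now prove part~(ii). By \eqref{eq:growth}, $\Y^t=\Y$ for all $t$. Call a compact set $K\subset\Y$ a \emph{Lusin set} if $\Lambda^0|_K$ is continuous; then every $\Lambda^t|_K$ is continuous. A \emph{test function} is a function $g_l\one_K$ with $K$ a Lusin set. The following lemma replaces the compactness of $\Sc(z)$.

\begin{lemma}\label{lem:repair}
Let $f_1,f_2,\dots$ be test functions and $a_1,a_2,\dots$ real numbers. If every finite subsystem of
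\[
\int f_i\,d\lambda(z,P)\ge a_i,\qquad i\ge1,
\]
has a solution $P\in\Sc(z)$, then so does the whole system.
\end{lemma}

\begin{proof}
Let $P_j$ satisfy the first $j$ inequalities. By Lemma~\ref{lem:limit}(i), we may assume that the laws of $(B,Y,\Lambda^t(Y))$ under $P_j$ converge to the law of some $(B,Y,L)$. For a Lusin set $K$, the set $\{(y,l):y\in K,\ l=\Lambda^t(y)\}$ is closed. Hence $(y,l)\mapsto f_i(y)\one_{\{l=\Lambda^t(y)\}}$ is upper semicontinuous, and
\[
\E\big[f_i(Y)\one_{\{L=\Lambda^t(Y)\}}\big]\ge a_i\qquad\text{for all }i .
\]

The limit need not be a solution. Let
\[
\tau:=\inf\{\theta:L_\theta\neq\Lambda^t_\theta(Y)\}\in[t,\infty].
\]
Both processes are continuous and adapted to the filtration of Lemma~\ref{lem:limit}(ii). So $\tau$ is a stopping time, and $N^z$ agrees up to $\tau$ with the local martingale $N(B,X,L)$. Solutions exist from all data, so we can select $R(Z_\tau)\in\Sc(Z_\tau)$ measurably and apply Lemma~\ref{lem:paste}. As $f_i\ge0$ and $\{\tau=\infty\}=\{L=\Lambda^t(Y)\}$, the resulting $P\in\Sc(z)$ satisfies
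\[
\int f_i\,d\lambda(z,P)\ge\E\big[f_i(Y)\one_{\{\tau=\infty\}}\big]\ge a_i .\qedhere
\]
\end{proof}

\step{First step: every list of test functions is admissible, with $\D_*=\D$.}
By induction on $\beta$, the set $\Sc_\beta(z)$ is also described by the inequalities $F_\gamma(z,P)\ge v_\gamma(z)$, $\gamma<\beta$. We show inductively that it is non-empty. If $\beta$ is a limit ordinal, Lemma~\ref{lem:repair} applies to these inequalities. To pass from $\beta$ to $\beta+1$, we add the inequalities $F_\beta(z,P)\ge v_\beta(z)-1/k$, $k\ge1$, and apply the lemma again.

\step{Second step: exhaustion.}
The \emph{block} of a Lusin set $K$ is the sequence $(g_l\one_K)_{l\ge0}$. From now on, lists are concatenations of blocks. For such a list $\ell$, let $\Sc_\ell(z)$ be the final set of maximizers, and let $E_\ell$ be the union of the countably many Lusin sets involved. The laws $\lambda(z,P)$, $P\in\Sc_\ell(z)$, agree on each of these sets, hence on $E_\ell$. Let $m_\ell(z)$ be the common mass they give to $E_\ell$. The function $m_\ell$ is universally measurable by Lemma~\ref{lem:select}, and it does not decrease when $\ell$ is extended.

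We claim that, for every Borel probability measure $\rho$ on $\D$, each list has an extension $\ell'$ with $m_{\ell'}=1$ $\rho$-a.e. Suppose that $\int m_\ell\,d\rho<1$, and let $R$ be given by Lemma~\ref{lem:select}. The measure $\bar\lambda:=\int\lambda(z,R(z))\,\rho(dz)$ charges $\Y\setminus E_\ell$. By Lusin's theorem it charges a Lusin set $K$ disjoint from $E_\ell$. Let $\ell^+$ be $\ell$ followed by the block of $K$. The first new function is $\one_K$, so
\[
m_{\ell^+}(z)\ge m_\ell(z)+\lambda(z,R(z))(K)\qquad\text{for $\rho$-a.a.\ }z .
\]
Hence $\int m_{\ell^+}\,d\rho>\int m_\ell\,d\rho$. Repeat this operation, taking unions of lists at countable limit stages. A strictly increasing well-ordered family of real numbers is countable. The integral therefore reaches $1$ at a countable stage, which proves the claim.

\step{Last step.}
By the continuum hypothesis, the Borel probability measures on $\D$ can be enumerated as $(\rho_\xi)$, where $\xi$ runs over the countable ordinals. By the second step, we construct recursively lists $\ell_\xi$, each extending all the previous ones, such that $m_{\ell_\xi}=1$ $\rho_\xi$-a.e. Each $\xi$ has countably many predecessors, so all these lists are countable.

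Fix $z$. Since $\delta_z$ occurs in the enumeration, $m_\ell(z)=1$ for some $\ell=\ell_\xi$. All elements of $\Sc_\ell(z)$ then have the same law $\lambda(z,P)$, so later maximizations remove none of them. We may thus choose
\[
P^z\in\bigcap_\xi\Sc_{\ell_\xi}(z).
\]
Consider a solution with law $P^z$ and a finite stopping time $\tau\ge t$, and keep the same $\ell$. By Lemma~\ref{lem:consistent}, $P_\om\in\Sc_\ell(Z_\tau)$ a.s. Since $P^{Z_\tau}$ also belongs to this set, the probability measures $\lambda(Z_\tau,P_\om)$ and $\lambda(Z_\tau,P^{Z_\tau})$ agree on $E_\ell$. The first is the conditional law of $Y$, and $Y\in E_\ell$ a.s. So it is carried by $E_\ell$, and the two measures coincide. This proves \eqref{eq:pm}.

Finally, given $\rho=\rho_\xi$, take $R$ from Lemma~\ref{lem:select} for the list $\ell_\xi$. Since $m_{\ell_\xi}=1$ a.e., we have $J(z)=\int\Phi\,d\lambda(z,R(z))$ for $\rho$-a.a.\ $z$. Hence $J$ is universally measurable. \qed

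\subsection{Proof of Corollary~\ref{cor}}

We check that each $\Sc(z)$ is non-empty and closed. The approximations are classical; compare~\cite{JM} and \cite[Sec.~2.6]{Krylov80}. By Lemma~\ref{lem:limit}, we may assume that the sequences below converge in law, and it suffices to show that the limit satisfies $L=\Lambda^t(Y)$.

\step{Case (a).}
By dominated convergence, $\Lambda^t(u,\cdot)$ is continuous for each $u$. Lemma~\ref{lem:limit}(iii) with $H=\Lambda^t$ gives closedness.

For existence, define $X^j$ step by step, with the coefficients evaluated at the delayed argument $(s,[X^j]_{t\vee(s-1/j)},\nu_s)$. For each $s\ge t$ and $u\in U$, the error which the delay causes in $(b,\sigma,\|\sigma\|^2)$ tends to zero uniformly on compact sets of paths. On such sets it is bounded locally uniformly in $s$, by \eqref{eq:growth}. Tightness and dominated convergence give $L^j-\Lambda^t(Y^j)\to0$ in probability, and Lemma~\ref{lem:limit}(iii) applies again.

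\step{Case (b).}
Let $(b_n,\sigma_n)$, $n\ge1$, be mollifications of $(b_0,\sigma_0)$ in the space variable, with associated maps $\kappa_n$ and $\Lambda^t_n$. They satisfy the same bounds and fall under case~(a). To prove existence, let $X^j$ solve the $j$-th mollified equation. To prove closedness, let $X^j$ solve the original one.

In both situations the $X^j$ have uniformly bounded coefficients and uniformly non-degenerate diffusion. Krylov's estimate \cite[Sec.~2.3]{Krylov80} gives, for Borel $\varphi\ge0$,
\[
\E\int_t^T\varphi(s,X^j_s)\,ds\le C_T\|\varphi\|_{L^{d+1}([t,T]\times\R^d)} .
\]
This bound passes to the limit $X$ for continuous $\varphi$ with compact support, and hence for Borel $\varphi$.

Let $U'\subset U$ be compact, and put $e_n:=\sup_{u\in U'}|(b_n,\sigma_n)-(b_0,\sigma_0)|(\cdot,\cdot,u)$. These functions are uniformly bounded. They tend to zero a.e., by Lebesgue's differentiation theorem for functions with values in the separable space $C(U')$. For any $a>0$, the quantity $\E\int_t^T|\kappa_n-\kappa|(s,Y^j)\,ds$ is at most a constant times
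\[
\|e_n\|_{L^{d+1}([t,T]\times\{|\cdot|\le a\})}
+\Pr\Big(\sup_{s\le T}|X^j_s|>a\Big)+\int_t^T\P(\nu_s\notin U')\,ds,
\]
and the same bound holds for $Y$. Choose $a$ and $U'$ large, and then $n$ large. We find that $\Lambda^t_n-\Lambda^t\to0$ in probability along $Y^j$, uniformly in $j$, and also along $Y$. In particular $L^j-\Lambda^t(Y^j)\to0$ in probability. Apply Lemma~\ref{lem:limit}(iii) with $H=\Lambda^t_n$, and let $n\to\infty$. This gives $L=\Lambda^t(Y)$. \qed

\section{Selection of strong solutions}\label{sec:strong}

In this section we prove Theorem~\ref{thm:strong}. Identity \eqref{eq:pmstrong} follows from \eqref{eq:flow} and the strong Markov property of $B$, so we only have to obtain \eqref{eq:flow}.

A Borel map $F:\Om\to\Om$ is a strong solution with datum $z$ if and only if the law of $(B,F)$ under $\P$ belongs to $\Sc(z)$. Indeed, in the latter case $B-[B]_s$ is independent of $([B]_s,[F]_s)$. For bounded Borel $\varphi$, this gives
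\[
\varphi([F]_s)=\E[\varphi([F]_s)\,|\,B]=\E[\varphi([F]_s)\,|\,[B]_s]\quad\text{a.s.}
\]
So $F$ is $\F^\P$-adapted, and Lemma~\ref{lem:graph} applies.

\begin{lemma}\label{lem:tree}
Let $h=(t,\w,\xb)$ be a solvable history, let $\mu:=\nu^{t,\w}$, and let $\w^*\in\Om$. There are a Borel strong solution $F$ with the datum of $h$, satisfying $F=F(\w\ox_t\cdot)$, and a Borel set $G$ with $\P(G)=1$, such that for all $\om\in G$ and all $r\ge t$:

\noindent{\rm(i)} $[F(\om)]_t=\xb$, and $F(\om\ox_r\cdot)$ is a strong solution with datum $(r,[F(\om)]_r,\mu^{r,\om})$;

\noindent{\rm(ii)} $\P(\om\ox_rB\in G)=1$;

\noindent{\rm(iii)} $[\w\ox_t\om]_r\neq[\w^*]_r$ if $r>t$.
\end{lemma}

\begin{proof}
Let $F$ be a Borel version of a strong solution, and let $\tau\ge t$ be a finite stopping time. By the strong Markov property, the measure $P_\om$ of Lemma~\ref{lem:cond} is the law of $(B,F(\om\ox_{\tau(\om)}B))$. Hence (i) holds a.s.\ at $r=\tau(\om)$.

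Take first $\tau=t$. Since $\mu^{t,\om}=\mu$, we may replace $F$ by $F(\om^0\ox_t\cdot)$ for a suitable fixed $\om^0$. This ensures that $F=F(\w\ox_t\cdot)$.

By Lemma~\ref{lem:graph}, the failure of (i) at $(r,\om)$ is a Borel condition on $(r,[\om]_r,[F(\om)]_r)$. It therefore defines an $\F^\P$-predictable set. We have just seen that this set a.s.\ misses the graph of every finite stopping time. By the predictable section theorem \cite[Thm.~IV.85]{DM}, its projection on $\Om$ is negligible. Property (iii) also holds a.s., because Brownian increments have no atoms. Let $G_0$ be a Borel set of full measure on which (i) and (iii) hold for all $r$.

Given a Borel set $G_k$ of full measure, consider the predictable set
\[
\{(r,\om):r\ge t,\ \P(\om\ox_rB\in G_k)<1\}.
\]
By the strong Markov property, it too a.s.\ misses the graph of every finite stopping time. So there is a Borel set $G_{k+1}\subset G_k$ of full measure which is disjoint from its projection. Take $G:=\bigcap_kG_k$.
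\end{proof}

\step{First step: the tree of a history.}
With the notation of the lemma, let $\Tc(h,\w^*)$ be the set of histories
\[
h'=\big(r,[\w\ox_t\om]_r,[F(\om)]_r\big),\qquad\om\in G,\ r\ge t,
\]
and put $X^{h'}:=F(\om\ox_r\cdot)$. This map equals $F((\w\ox_t\om)\ox_r\cdot)$, so it depends only on $h'$. By (i) and the identity $\mu^{r,\om}=\nu^{r,\w\ox_t\om}$, it is a strong solution with the datum of $h'$. The set $\Tc(h,\w^*)$ contains $h$.

By (ii), $\om'':=\om\ox_r\om'$ belongs to $G$ for a.a.\ $\om'$. For such $\om'$ and all $q\ge r$,
\[
h'_q(\om')=\big(q,[\w\ox_t\om'']_q,[F(\om'')]_q\big)\in\Tc(h,\w^*),
\]
and
\[
X^{h'}(\om'\ox_q\cdot)=F(\om''\ox_q\cdot)=X^{h'_q(\om')}.
\]
Thus \eqref{eq:flow} holds within $\Tc(h,\w^*)$.

\step{Second step: covering all histories.}
The \emph{truncations} of $h=(t,\w,\xb)$ are the histories $h|_r:=(r,[\w]_r,[\xb]_r)$, $r\le t$. A \emph{partial selection} is a set $\Cc$ of histories, closed under truncation, together with Borel strong solutions $X^h$ for the solvable $h\in\Cc$. We require that for each such $h$, a.s.\ and for all $r\ge t$, the history $h_r(\om)$ is solvable, belongs to $\Cc$, and satisfies \eqref{eq:flow}.

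Order partial selections by extension. The empty selection is one, and the union of a chain is one. By Zorn's lemma there is a maximal partial selection, with domain $\Cc$.

Suppose that some history $h^*=(t^*,\w^*,\xb^*)$ is not in $\Cc$. Let $I$ be the set of $r\le t^*$ such that $h^*|_r$ is solvable and not in $\Cc$. For $r\in I$, let $\Tc_r:=\Tc(h^*|_r,\w^*)$, with the solutions chosen in the first step.

Every member of $\Tc_r$ has $h^*|_r$ as a truncation, so $\Tc_r$ is disjoint from $\Cc$. Consider a member of $\Tc_r$ other than $h^*|_r$. By (iii), its Brownian component agrees with $\w^*$ on $[0,r]$ and on no longer initial interval. It therefore determines $r$, and it is not a truncation of $h^*$. Hence the sets $\Tc_r$, $r\in I$, are pairwise disjoint, and the choices made on them do not conflict. The set
\[
\Cc\ \cup\ \{h^*|_r:r\le t^*\}\ \cup\ \bigcup_{r\in I}\Tc_r
\]
is closed under truncation, and each of its solvable members lies in $\Cc$ or in exactly one $\Tc_r$. It thus carries a strictly larger partial selection, which contradicts maximality. So $\Cc$ contains all histories. \qed

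\end{document}
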